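\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\OO}{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\Large An elementary proof of higher-order Airy scaling\\
in deformed Dyck paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Haug, Olde Daalhuis and Prellberg showed that the generating
function of deformed Dyck paths has a multicritical point whose scaling
function is the logarithmic derivative of a quartic Airy integral. We give a
short, self-contained proof of their theorem, with the same scaling variables
and the same error term. The underlying $q$-series is written as a Gaussian
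integral. Apart from a linear term, its phase is even and has decreasing real
part along two fixed half-lines, so that the theorem follows from Taylor's
formula. Neither paths of steepest descent nor a transformation to a canonical
form are needed.
\end{abstract}

\section{Introduction}

Lattice polygons weighted by perimeter and area are a standard model of
two-dimensional vesicles under pressure \cite{Fisher91}. For rooted
self-avoiding polygons, the transition from the deflated to the inflated phase
is conjectured to be governed by the logarithmic derivative of the Airy
function \cite{Richard01}. For staircase polygons and Dyck paths this is a
theorem \cite{Prellberg95,Haug15}.

Cardy \cite{Cardy01} predicted further multicritical points, at which the cubic
exponent in the Airy integral is replaced by one of higher degree. The first of
them involves
\begin{equation}
\Theta_4(s_1,s_2)=\frac{1}{2\pi i}\int_C e^{p(u)}\,du,
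\qquad p(u)=\frac{u^4}{4}-s_2u^2-s_1u,
\label{eq:Theta}
\end{equation}
where $C$ runs along straight lines from $e^{-i\pi/4}\infty$ to $0$ and on to
$e^{i\pi/4}\infty$. Its scaling function is
\begin{equation}
\Phi(s_1,s_2)=\frac{\partial}{\partial s_1}\ln\Theta_4(s_1,s_2).
\label{eq:Phi}
\end{equation}
Haug, Olde Daalhuis and Prellberg \cite{HOP17} proved that this function occurs
in the model of deformed Dyck paths (DDP). Their proof starts from a contour
integral with a dilogarithmic phase, classifies its three saddle points and
follows the paths of steepest descent. It then applies two theorems of Ursell
\cite{Ursell72} on coalescing saddle points, and extracts the coefficients of
the resulting quartic normal form from symmetric functions of the critical
values. The later treatment of higher multicritical points in \cite{Haug18}
takes the same route.

Here we prove the theorem of \cite{HOP17} using only the Gaussian integral,
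Cauchy's theorem and Taylor's formula. We express the generating function
exactly through integrals over the contour $C$ of Eq.~\eqref{eq:Theta}, in a
variable in which the second derivative of the phase is an elementary even
function, given in Eq.~\eqref{eq:derivatives}. This one formula produces the
quartic exponent and controls the decay along $C$. The integrand can then be
compared with $e^{p(u)}$ on the whole contour at once.

Several ingredients are known. Sections \ref{sec:model} and \ref{sec:solution}
recall the exact solution from \cite{HOP17}. Writing $q^{n^2}$ as a Gaussian
integral is a classical device, used systematically by Ismail and Zhang
\cite{Ismail16}, and Euler--Maclaurin estimates of $q$-products were applied to
vesicle models in \cite{Prellberg95}. The work closest in method is that of Li
\cite{Li26} on Ramanujan's entire function, which corresponds to paths without
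jumps. Li combines the Gaussian integral with midpoint summation, a centring
which makes the phase odd, and straight contour segments, and then passes to a
cubic normal form. What we add is the centring appropriate to the quartic point
and the global bound of Lemma \ref{lem:descent}. With these, Laplace's method in
its simplest form suffices.

The theorem is stated in Section \ref{sec:result}. We derive the integral
representation in Section \ref{sec:contour}, estimate its phase in Section
\ref{sec:phase}, and complete the proof in Section \ref{sec:asymptotics}.

\section{The model}
\label{sec:model}

\begin{definition}
A DDP of half-length $m$ is a walk from $(0,0)$ to $(m,m)$ in the half-plane
$y\geq x$, made of up-steps $U=(0,1)$, down-steps $D=(1,0)$ and jumps
$J=(-1,1)$. Its area is the number of complete lattice cells between the walk
and the line $y=x$.\footnote{The endpoint is printed as $(2m,2m)$ in the arXiv
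version of \cite{HOP17}. The functional equation and the theorem given there
correspond to $(m,m)$.}
\end{definition}

Let $G(t)\equiv G(w,t,q)$ be the generating function in which $w$ marks jumps,
$t$ half-length and $q$ area. A non-empty DDP factorizes uniquely as $UP_1DP_0$
or as $JP_2DP_1DP_0$. Here $P_j$ is a DDP lifted to height $y-x=j$, and the
lifting adds $j$ times its half-length to the area. Hence
\begin{equation}
G(t)=1+t\,G(qt)\,G(t)+wt\,G(q^2t)\,G(qt)\,G(t),
\label{eq:funeq}
\end{equation}
which determines $G$ as a power series in $t$.

\section{Solution of the functional equation}
\label{sec:solution}

For $0<q<1$, define a bounded sequence by $c_0=1$ and
$(1-q^n)c_n=(1+wq^{n-1})c_{n-1}$, and put
\begin{equation}
H(t)=\sum_{n=0}^\infty c_n\,q^{n^2-n}(-t)^n,
\qquad
E(z)=\sum_{n=0}^\infty c_n(-z)^n\quad(|z|<1).
\label{eq:HE}
\end{equation}
The function $H$ is entire, and comparing coefficients gives
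$H(qt)=H(t)+tH(q^2t)+wtH(q^3t)$. After division by $H(t)$, this says that
$H(qt)/H(t)$ solves Eq.~\eqref{eq:funeq}. Therefore
\begin{equation}
G(w,t,q)=\frac{H(qt)}{H(t)}.
\label{eq:ratio}
\end{equation}
As in \cite{HOP17}, this formula defines $G$ beyond its disc of convergence. The
recurrence for $c_n$ also gives $(1+z)E(z)=(1-wz)E(qz)$. Iterating, we obtain
the $q$-binomial theorem \cite{Gasper90},
\begin{equation}
E(z)=\prod_{j=0}^\infty\frac{1-wzq^j}{1+zq^j},
\label{eq:qbinomial}
\end{equation}
which continues $E$ meromorphically to the complex plane.

\section{The main result}
\label{sec:result}

The following is Theorem 4.1 of \cite{HOP17}, with the uniformity of the error
made explicit. We will deduce it from Proposition \ref{prop:H}.

\begin{theorem}
\label{thm:main}
Fix $M>0$. Let $q=e^{-\epsilon}$, let $\delta,\tau\in\mathbb{R}$ satisfy
\begin{equation}
|\delta|\leq M\epsilon^{1/2}
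\quad\text{and}\quad
\big|\tau-\tfrac32\delta\big|\leq M\epsilon^{3/4},
\label{eq:window}
\end{equation}
and set
\begin{equation}
s_1=3\sqrt[4]{2}\,\Big(\tau-\frac32\delta\Big)\epsilon^{-3/4},
\qquad
s_2=\frac{27\sqrt2}{8}\Big(\delta+\frac{\tau^2}{40}\Big)\epsilon^{-1/2}.
\label{eq:s1s2}
\end{equation}
Then, for all $s_1,s_2$ with $|\Phi(s_1,s_2)|<\infty$, we have as
$\epsilon\to0^+$
\begin{equation}
G\Big(\delta-\frac19,\frac13-\tau,q\Big)
=3\Big(1+2^{1/4}\,\Phi(s_1,s_2)\,\epsilon^{1/4}+\OO\big(\epsilon^{1/2}\big)\Big).
\label{eq:main}
\end{equation}
The estimate is uniform as long as $\Theta_4(s_1,s_2)$ stays bounded away from
zero.
\end{theorem}

Since a logarithmic derivative has a pole at each zero, $\Phi$ is finite exactly
where $\Theta_4\neq0$. It is thus enough to prove the uniform statement. The
argument of \cite{HOP17} passes through an approximation of $H$ in a
neighbourhood of the multicritical point which does not shrink with $\epsilon$.
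We neither use nor reprove that approximation.

From now on we assume Eq.~\eqref{eq:window}, take $\epsilon$ sufficiently small,
and write $w=\delta-\frac19$ and $t=\frac13-\tau$. Unless stated otherwise,
implied constants depend only on $M$. In particular, $s_1$ and $s_2$ are
$\OO(1)$. We introduce
\begin{equation}
r=\sqrt{-w}=\frac13-\frac32\delta+\OO(\epsilon),
\qquad
b=\ln\frac{q^{3/2}}{rt},
\qquad
\eta=(2\epsilon)^{1/4}.
\label{eq:parameters}
\end{equation}
As $r,t\to\frac13$ and $b\to\ln9$, we may assume that $1/4\leq r\leq 1/e$,
$0<t<q$ and $b>2$.

\section{Contour integral representation of $H(q^kt)$}
\label{sec:contour}

Let $\Omega$ be the union of the closed sector $|\im v|\leq\re v$ and the
half-plane $\re v\geq\pi/2$. This set contains $C$, is star-shaped about $v=2$,
and is mapped into itself by translations to the right. For $v\in\Omega$ and
$0<\rho\leq4$ we have
\[
\re\big(1+\rho e^{-v}\big)\geq1-4e^{-\pi/2}>\tfrac16,
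\]
because either $|\im v|\leq\pi/2$, in which case $\re e^{-v}\geq0$, or
$\re v\geq\pi/2$. Thus $|e^v+\rho|>|e^v|/6$, and the function
\begin{equation}
\ell(v)=\int_r^{1/r}\frac{d\rho}{e^v+\rho}
=\ln\big(1+r^{-1}e^{-v}\big)-\ln\big(1+re^{-v}\big)
\label{eq:ell}
\end{equation}
is analytic on $\Omega$. Differentiation under the integral shows that for each
fixed $j\geq0$,
\begin{equation}
\ell^{(j)}(v)=\OO\big(e^{-\re v}\big)\qquad(v\in\Omega).
\label{eq:ellbound}
\end{equation}
The phase of our integral is
\begin{equation}
f(v)=\frac{(v-b)^2}{4}-\int_0^\infty\ell(v+\sigma)\,d\sigma.
\label{eq:f}
\end{equation}

\begin{lemma}
\label{lem:integral}
There is a function $R(v)$, which is $\OO(\epsilon)$ uniformly on $C$, such that
for both $k=0$ and $k=1$,
\begin{equation}
\Big(\frac{rt}{q}\Big)^{k/2}H(q^kt)
=\frac{1}{i\sqrt{4\pi\epsilon}}
\int_C\exp\Big(\frac{f(v)}{\epsilon}+R(v)\Big)\,e^{-kv/2}\,dv.
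\label{eq:integral}
\end{equation}
\end{lemma}

\begin{proof}
Multiply the Gaussian integral
\[
q^{(n+k/2)^2}=\frac{1}{\sqrt{4\pi\epsilon}}
\int_{-\infty}^\infty e^{-y^2/(4\epsilon)}\,e^{-i(n+k/2)y}\,dy
\]
by $c_n(-t/q)^n$ and sum over $n$. Since $t<q$, the sum may be taken inside the
integral. Substituting $v=b+iy$ and using the definition of $b$, we get for
$k=0,1$
\begin{equation}
\Big(\frac{rt}{q}\Big)^{k/2}H(q^kt)
=\frac{1}{i\sqrt{4\pi\epsilon}}
\int_{b-i\infty}^{b+i\infty}e^{(v-b)^2/(4\epsilon)}\,P(v)\,e^{-kv/2}\,dv,
\label{eq:vertical}
\end{equation}
where, by Eqs.~\eqref{eq:qbinomial} and \eqref{eq:ell},
\[
P(v)=E\big(q^{1/2}r^{-1}e^{-v}\big)
=\exp\Big(-\sum_{j=0}^\infty\ell\big(v+(j+\tfrac12)\epsilon\big)\Big).
\]
For fixed $\epsilon$, Eq.~\eqref{eq:ellbound} shows that $P$ is analytic and
bounded on $\Omega$. On the horizontal segments from $b\pm iY$ to $Y\pm iY$,
where $Y>b$, the Gaussian factor has modulus at most
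$e^{(b^2-2bY)/(4\epsilon)}$. Letting $Y\to\infty$, we may therefore replace the
vertical line in Eq.~\eqref{eq:vertical} by $C$, by Cauchy's theorem. This is
Eq.~\eqref{eq:integral} with
\[
R(v)=\sum_{j=0}^\infty\bigg(\frac1\epsilon
\int_{j\epsilon}^{(j+1)\epsilon}\ell(v+\sigma)\,d\sigma
-\ell\big(v+(j+\tfrac12)\epsilon\big)\bigg).
\]
The $j$-th term is the error of the midpoint rule. By the bound on $\ell''$ it
is $\OO(\epsilon^2e^{-j\epsilon})$, so that $R(v)=\OO(\epsilon)$.
\end{proof}

\section{Behaviour of $f(v)$ on the contour}
\label{sec:phase}

From Eqs.~\eqref{eq:ell} and \eqref{eq:f} we obtain
\begin{equation}
f'(v)=\frac{v-b}{2}+\ell(v),
\qquad
f''(v)=\frac12-\frac{1-r^2}{1+r^2+2r\cosh v}.
\label{eq:derivatives}
\end{equation}
Since $f''$ is even, the Taylor series of $f$ at the origin has no cubic term,
whatever the values of $r$ and $t$. The scaling variables are read off from the
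linear and quadratic terms.

\begin{lemma}
\label{lem:taylor}
Uniformly for all $u\in C$,
\[
\frac{f(2\eta u)-f(0)}{\epsilon}=p(u)+\OO\big(\eta\,(1+|u|^5)\big).
\]
\end{lemma}

\begin{proof}
We have $\ell(0)=-\ln r$ and
$t-r=-(\tau-\frac32\delta)+\OO(\epsilon)=\OO(\epsilon^{3/4})$. Hence
Eqs.~\eqref{eq:parameters} and \eqref{eq:derivatives} give $f'''(0)=0$ and
\begin{align*}
f'(0)&=\frac12\ln\frac tr+\frac34\epsilon
 =-\frac32\Big(\tau-\frac32\delta\Big)+\OO(\epsilon),\\
f''(0)&=\frac{3r-1}{2(1+r)}=-\frac{27}{16}\,\delta+\OO(\epsilon),\\
f^{(4)}(0)&=\frac{2r(1-r)}{(1+r)^3}=\frac{3}{16}+\OO\big(\epsilon^{1/2}\big).
\end{align*}
As $\tau^2=\OO(\epsilon)$, the Taylor coefficients of $u$, $u^2$ and $u^4$ in
$f(2\eta u)/\epsilon$ are
\begin{equation}
\begin{gathered}
\frac{2\eta f'(0)}{\epsilon}=-s_1+\OO(\eta),\qquad
\frac{2\eta^2f''(0)}{\epsilon}=-s_2+\OO(\eta^2),\\
\frac43f^{(4)}(0)=\frac14+\OO(\eta^2).
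\end{gathered}
\label{eq:coefficients}
\end{equation}
By Eq.~\eqref{eq:ellbound}, $f^{(5)}=\ell^{(4)}$ is bounded on the whole of $C$.
The remainder in Taylor's formula is therefore
$\OO(\eta^5|u|^5/\epsilon)=\OO(\eta|u|^5)$.
\end{proof}

To integrate this approximation we need a decay estimate.

\begin{lemma}
\label{lem:descent}
There is an absolute constant $\kappa>0$ such that for all $v\in C$,
\[
\re\big(f(v)-f(0)-f'(0)\,v\big)\leq-\kappa\min\big(|v|^4,|v|\big).
\]
\end{lemma}

\begin{proof}
By conjugation symmetry, we may take $v=(1+i)x$ with $x\geq0$. Denote the
left-hand side by $\psi(x)$, so that $\psi(0)=\psi'(0)=0$. Since $(1+i)^2=2i$
and $\im\cosh v=\sinh x\sin x$, Eq.~\eqref{eq:derivatives} gives
\begin{align*}
\psi'(x)&=\ln r+\re\big((1+i)\,\ell(v)\big),\\
\psi''(x)&=-2\im f''(v)
=-\frac{4r(1-r^2)\,\sinh x\,\sin x}{|1+r^2+2r\cosh v|^2}.
\end{align*}
Recall that $1/4\leq r\leq1/e$. For $0\leq x\leq3$ the denominator is bounded
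and $\sinh x\sin x\geq\frac13x^2\sin3$, where $\sin3>0$. Integrating twice, we
find $\psi(x)\leq-\kappa_0x^4$ on this interval, with an absolute constant
$\kappa_0>0$.

For $x\geq3$, the integral in Eq.~\eqref{eq:ell} gives
$|\ell(v)|\leq4/(e^3-4)<\frac14$, so that
$\psi'(x)\leq-1+\frac{\sqrt2}{4}<-\frac12$. Hence
$\psi(x)\leq\psi(3)-\frac12(x-3)\leq-\min(\kappa_0,\frac12)\,x$. As
$|v|=\sqrt2\,x$, the lemma follows.
\end{proof}

\section{Asymptotics of $H(q^kt)$}
\label{sec:asymptotics}

We subtract the two integrals of Lemma \ref{lem:integral} before approximating
them. This gains a factor $\eta$, so that only leading terms are needed.

\begin{proposition}
\label{prop:H}
Let $B=2\eta\sqrt{\pi/\epsilon}\;e^{f(0)/\epsilon}$. Uniformly under
Eq.~\eqref{eq:window},
\begin{align}
H(t)&=B\,\Big(\Theta_4(s_1,s_2)+\OO(\eta)\Big),
\label{eq:H0}\\
\sqrt{\frac{rt}{q}}\,H(qt)-H(t)
&=B\,\eta\,\Big(\frac{\partial\Theta_4}{\partial s_1}(s_1,s_2)+\OO(\eta)\Big).
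\label{eq:H1}
\end{align}
\end{proposition}

\begin{proof}
The substitution $v=2\eta u$ leaves $C$ unchanged and turns
Eq.~\eqref{eq:integral} into
\begin{equation}
\Big(\frac{rt}{q}\Big)^{k/2}H(q^kt)
=\frac{B}{2\pi i}\int_Ce^{A(u)}\,e^{-k\eta u}\,du,
\label{eq:scaled}
\end{equation}
where $A(u)=\big(f(2\eta u)-f(0)\big)/\epsilon+R(2\eta u)$. By Lemma
\ref{lem:descent} and the first relation in Eq.~\eqref{eq:coefficients}, there
are constants $K$ and $K'$ such that on $C$
\[
\re A(u)\leq K(1+|u|)-\kappa\min\big(32|u|^4,\,4\eta^{-3}|u|\big)\leq K'-|u|,
\]
provided that $\eta$ is small enough for $4\kappa\eta^{-3}\geq K+1$. On $C$ we
also have $\re p(u)=-\frac14|u|^4-s_1\re u\leq K'-|u|$, after enlarging $K'$. The
inequality $|e^A-e^p|\leq|A-p|\max(|e^A|,|e^p|)$ and Lemma \ref{lem:taylor} now
give
\begin{equation}
e^{A(u)}=e^{p(u)}+\OO\big(\eta\,(1+|u|^5)\,e^{-|u|}\big).
\label{eq:compare0}
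\end{equation}
Since $\re u\geq0$ on $C$, we have
$|e^{-\eta u}-1+\eta u|\leq\frac12\eta^2|u|^2$, and hence
\begin{equation}
e^{A(u)}\,\frac{e^{-\eta u}-1}{\eta}
=-u\,e^{p(u)}+\OO\big(\eta\,(1+|u|^6)\,e^{-|u|}\big).
\label{eq:compare1}
\end{equation}
Note that $-u\,e^{p(u)}=\partial e^{p(u)}/\partial s_1$. Integrating
Eqs.~\eqref{eq:compare0} and \eqref{eq:compare1} over $C$ and using
Eq.~\eqref{eq:scaled}, we obtain Eqs.~\eqref{eq:H0} and \eqref{eq:H1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $|\Theta_4(s_1,s_2)|\geq\mu>0$. For small $\epsilon$,
Eq.~\eqref{eq:H0} shows that $H(t)\neq0$. Dividing Eq.~\eqref{eq:H1} by
Eq.~\eqref{eq:H0} and using Eq.~\eqref{eq:ratio}, we find
\[
\sqrt{\frac{rt}{q}}\;G(w,t,q)=1+\eta\,\Phi(s_1,s_2)+\OO(\eta^2),
\]
with an implied constant depending only on $M$ and $\mu$. Since
$\sqrt{q/(rt)}=3+\OO(\epsilon^{1/2})$ and $\eta=2^{1/4}\epsilon^{1/4}$, this is
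Eq.~\eqref{eq:main}.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Fisher91}
M.~E. Fisher, A.~J. Guttmann, and S.~G. Whittington, ``Two-dimensional lattice
vesicles and polygons,'' {\em J. Phys. A: Math. Gen.}, vol.~24,
pp.~3095--3106, 1991.

\bibitem{Richard01}
C.~Richard, A.~J. Guttmann, and I.~Jensen, ``Scaling function and universal
amplitude combinations for self-avoiding polygons,'' {\em J. Phys. A: Math.
Gen.}, vol.~34, pp.~L495--L501, 2001.

\bibitem{Prellberg95}
T.~Prellberg, ``Uniform $q$-series asymptotics for staircase polygons,''
{\em J. Phys. A: Math. Gen.}, vol.~28, pp.~1289--1304, 1995.

\bibitem{Haug15}
N.~Haug and T.~Prellberg, ``Uniform asymptotics of area-weighted Dyck paths,''
{\em J. Math. Phys.}, vol.~56, p.~043301, 2015.

\bibitem{Cardy01}
J.~Cardy, ``Exact scaling functions for self-avoiding loops and branched
polymers,'' {\em J. Phys. A: Math. Gen.}, vol.~34, p.~L665, 2001.

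\bibitem{HOP17}
N.~Haug, A.~Olde Daalhuis, and T.~Prellberg, ``Higher-order Airy scaling in
deformed Dyck paths,'' {\em J. Stat. Phys.}, vol.~166, p.~1193, 2017.
arXiv:1606.06983.

\bibitem{Ursell72}
F.~Ursell, ``Integrals with a large parameter. Several nearly coincident saddle
points,'' {\em Math. Proc. Cambridge Philos. Soc.}, vol.~72, pp.~49--65, 1972.

\bibitem{Haug18}
N.~Haug and T.~Prellberg, ``Multicritical scaling in a lattice model of
vesicles,'' arXiv:1807.10043, 2018.

\bibitem{Ismail16}
M.~E.~H. Ismail and R.~Zhang, ``Integral and series representations of
$q$-polynomials and functions: Part I,'' arXiv:1604.08441, 2016.

\bibitem{Li26}
Y.-T. Li, ``Uniform Airy expansions for Ramanujan's function and the
Stieltjes--Wigert edge kernel,'' arXiv:2607.27504, 2026.

\bibitem{Gasper90}
G.~Gasper and M.~Rahman, {\em Basic Hypergeometric Series}. Cambridge University
Press, 1990.

\end{thebibliography}

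\end{document}
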